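\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ex}{\mathrm{exc}}
\setlist{nosep}

\title{The Asymptotic Saturation Number of the $3$-Uniform Loose $3$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat_3(n,C_3^{(3)})$ be the least number of edges in an $n$-vertex $3$-uniform hypergraph that has no loose $3$-cycle but gains one whenever an edge is added. English, Kostochka and Zirlin placed this number between $(\frac43+o(1))n$ and $\frac32n+O(1)$, and expected the upper bound to be the truth. We confirm this by proving that
\[
\sat_3(n,C_3^{(3)})=\left(\frac32+o(1)\right)n.
\]
\end{abstract}

\section{Introduction}

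A $k$-uniform hypergraph is \emph{$F$-saturated} if it is maximal among the $F$-free $k$-uniform hypergraphs on its vertex set. The \emph{saturation number} $\sat_k(n,F)$ is the fewest edges that such a hypergraph on $n$ vertices can have. Erd\H os, Hajnal and Moon~\cite{EHM} found it for complete graphs, and Bollob\'as~\cite{B} for complete hypergraphs. In general $\sat_k(n,F)=O(n^{k-1})$, by K\'aszonyi and Tuza~\cite{KT} for graphs and Pikhurko~\cite{P} for all $k$. See~\cite{CFFS} for a survey.

\subsection{Saturation for Cycles}

The following estimates are known for short cycles in graphs:
\begin{itemize}
\item $\sat_2(n,C_4)=\frac32n+O(1)$, Ollmann~\cite{O};
\item $\sat_2(n,C_5)=\frac{10}7n+O(1)$, Chen~\cite{C};
\item $\sat_2(n,C_6)=\frac43n+O(1)$, Lan, Shi, Wang and Zhang~\cite{LSWZ}.
\end{itemize}
For hypergraphs there are results on Berge cycles~\cite{EGGMS} and on Hamiltonian cycles (see~\cite{RZ}). The \emph{loose $3$-cycle} $C_3^{(3)}$ consists of three triples that pairwise meet in three distinct single vertices. English, Kostochka and Zirlin~\cite{EKZ} proved
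\[
\left(\frac43+o(1)\right)n\le \sat_3(n,C_3^{(3)})\le\frac32n+O(1),
\]
and suggested that the upper bound is asymptotically correct. We know of no later improvement.

\subsection{Main Result}

\begin{theorem}\label{main}
$\sat_3(n,C_3^{(3)})=\left(\frac32+o(1)\right)n$.
\end{theorem}

Our contribution is the lower bound. Its error term is only $o(n)$, and we do not decide whether it can be replaced by $O(1)$.

From~\cite{EKZ} we take the language of links and good pairs, the initial distribution of charge, and the idea of discharging while ignoring $o(n)$ vertices. Several of our observations on vertices of degree $2$ also have versions there. We prove everything we need for the lower bound, apart from the sunflower lemma.

Section~\ref{upper} recalls the upper bound and Section~\ref{sketch} outlines the lower bound. Sections~\ref{prelim} and~\ref{deficient} contain the structural lemmas. Sections~\ref{univ} and~\ref{nonuniv} carry out the discharging in two cases, and Section~\ref{final} completes the proof.

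\subsection{Notation and Definitions}

Throughout, $G$ is $C_3^{(3)}$-saturated, and a \emph{triangle} is a copy of $C_3^{(3)}$. We write $abc$ for $\{a,b,c\}$. Let $N(v)$ be the set of vertices sharing an edge with $v$, let $N(uv)=\{w:uvw\in E(G)\}$, and let $d(uv)=|N(uv)|$.

An \emph{$a,b$-link} consists of two edges $e,f$ with $|e\cap f|=1$, $a\in e\setminus f$ and $b\in f\setminus e$. We call $e$ its \emph{$a$-edge}, $f$ its \emph{$b$-edge}, and their common vertex its \emph{center}. The pair $ab$ is \emph{good} if an $a,b$-link exists, and \emph{bad} otherwise. Saturation says exactly the following.
\begin{itemize}
\item[(F)] If $abc$ is an edge, then every $a,b$-link contains $c$.
\item[(S)] If $abc$ is not an edge, then two of $a,b,c$ are joined by a link avoiding the third.
\end{itemize}
In (S), a vertex can be an end of the link only through an edge that contains no other vertex of $abc$.

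\section{Upper Bound - The Known Construction}\label{upper}

\begin{theorem}[\cite{EKZ}]\label{ub}
$\sat_3(n,C_3^{(3)})\le\frac32n+O(1)$.
\end{theorem}

When $n\equiv2\pmod4$, the construction fixes two vertices $x,y$ and splits the rest into sets $\{a,b,s,t\}$. Each set carries the six edges $xab$, $xas$, $xat$, $yba$, $ybs$, $ybt$.

\section{Lower Bound: Proof Sketch}\label{sketch}

We call the $o(n)$ vertices of large degree \emph{hubs} and the others \emph{low}. Each edge divides $6$ units of charge equally among its low vertices. We aim to move charge so that almost every low vertex has at least $9$.

Apart from $o(n)$ exceptions, only five types of vertices start below $9$. Four of them lie in exactly one edge $xut$ with each of their hubs $x$. Such a vertex $t$ will usually take what it lacks from $u$, while a richer vertex in the same position returns its surplus to $u$. The main work is to show that $u$ can afford this when $d(xu)\ge3$. In the construction above, $s$ and $t$ start with $6$, $a$ and $b$ start with $12$, and nothing is left over.

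If some hub is adjacent to almost all vertices, we use that hub alone. Otherwise bad pairs are severely restricted, and a vertex with several hubs divides its needs among them.

\section{Lower Bound: Preliminary Lemmas}\label{prelim}

\begin{lemma}
Let $x$ and $u$ be distinct vertices.
\begin{itemize}
\item[(L1)] Let $a,b$ be distinct vertices of an edge $e$ avoiding $x$. If $a'\in N(xa)\setminus e$ and $b'\in N(xb)\setminus e$, then $a'=b'$.
\item[(L2)] Let $e$ be an edge that avoids $x$ and $u$ and contains two vertices of $N(xu)$. If an edge $f$ contains exactly one of $x,u$, then $|e\cap f|\ne1$.
\item[(L3)] Let $p,q\in N(xu)$ be distinct. The $x$-edge of an $x,p$-link avoiding $q$ is $xur$ for some $r\notin\{p,q\}$. Hence, if $N(xu)=\{p,q\}$ and $xpq$ is not an edge, there is a $p,q$-link avoiding $x$.
\end{itemize}
\end{lemma}

\begin{proof}
If (L1) fails, then $e,xaa',xbb'$ form a triangle. If (L2) fails, then $e,f,xua$ form a triangle for any $a\in (e\cap N(xu))\setminus f$. The link in (L3) contains $u$ by (F). If $u$ were not in its $x$-edge, it would be an $x,u$-link avoiding $q$, contrary to (F). The last statement follows from (S).
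\end{proof}

Once the vertices are divided into hubs and low vertices, $H(v)$ denotes the set of hubs in $N(v)$. \emph{Distances} are measured in the graph on the low vertices in which two are adjacent if they share an edge.

\begin{lemma}\label{typical}
Take a sequence of saturated hypergraphs $G$ with $n\to\infty$ vertices and at most $2n$ edges. Along a subsequence, we can choose $o(n)$ hubs and a set of \emph{typical} low vertices with the following properties. For each fixed $R$, the low vertices within distance $R$ of an atypical low vertex are $o(n)$ in number and have total degree $o(n)$. Every typical $v$ has $H(v)\neq\emptyset$ and satisfies:
\begin{itemize}
\item[(G1)] If $p,q$ are low and $pq$ is bad, then some hub of $v$ lies in an edge containing exactly one of $p,q$.
\item[(G2)] If $u,v\in N(x)$ are low, $x$ is a hub, and $xu,xv$ are bad (we allow $u=v$), then some hub of $v$ lies in an edge that contains $u$ and avoids $x$.
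\item[(G3)] If $H(v)=\{x,y\}$, then $v$ lies in at least two edges containing a hub. If moreover $v$ is the center of an $x,y$-link, then $d(xy)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n_d$ count the vertices of degree $d$. Pass to a subsequence on which each $n_d/n$ has a limit $p_d$; then $\sum dp_d\le6$. Given $\ell$, put $K=3(2\ell+1)^2$. By the sunflower lemma~\cite{ER}, there is $f=f(\ell)\ge K$ such that among any $f$ sets of size at most $2\ell$, repetitions allowed, some $K+1$ have all pairwise intersections equal. Put $F=\ell^5f$. Let $\ell\to\infty$ so slowly that $F=o(n)$ and $\sum_{d\le F}d|n_d/n-p_d|\to0$.

The hubs are the vertices of degree greater than $\ell$, and a hub is \emph{big} if its degree exceeds $F$. There are at most $6n/F$ big hubs. For fixed $D$, the vertices with degree in $(D,F]$ have total degree at most $(\sum_{d>D}dp_d+o(1))n$. So the hubs that are not big have total degree $o(n)$, and so does any set of $o(n)$ low vertices. It therefore suffices to declare only $o(n)$ vertices atypical. We begin with the low neighbors of the hubs that are not big.

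Call low vertices \emph{far} if their distance is at least $3$. A link between far vertices has a hub as its center. By (S), among three pairwise far vertices, two are joined by such a link. Hence $O(\ell^2)$ low vertices have no hub. Likewise, each pair $\{x,y\}$ is the hub set of $O(\ell^2)$ vertices that fail the first part of (G3).

If $xyk$ is an edge, every $x,y$-link contains $k$. A center $v$ with $H(v)=\{x,y\}$ then forces $k$ to be low and within distance $1$ of $v$. So $O(\ell)$ vertices fail the second part of (G3) for this pair. Among the remaining vertices failing (G3), take a maximal set of pairwise far ones. No three have pairwise disjoint hub sets, so four hubs meet all their hub sets. Thus $O(\ell^4n/F)$ remaining vertices fail (G3). Declare these, and the vertices with no hub, atypical.

Let $\mathcal P$ be a set of low vertices. Call $v\in\mathcal P$ \emph{replaceable} if, for every set $Z$ of at most $K$ vertices, some $v'\in\mathcal P\setminus Z$ has $H(v')\cap Z\subseteq H(v)$. If the hub sets of $K+1$ vertices form a sunflower, each of them is replaceable. So fewer than $f$ vertices of $\mathcal P$ are not replaceable. Apply this to the set of all low vertices and, for each big hub $x$, to the set of low $v\in N(x)$ with $xv$ bad. Declare the $o(n)$ exceptions atypical.

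For (G1), let $Z$ consist of $H(p)\cup H(q)$ and the balls of radius $2$ about $p$ and $q$. Apply (S) to $pqv'$. The center of the resulting link is the required hub. For (G2), choose $v'$ in the same way, far from $u$ and with $xv'$ bad, and apply (S) to $xuv'$.
\end{proof}

In Sections~\ref{deficient}--\ref{nonuniv}, every low vertex that we meet is assumed to be typical. We justify this in Section~\ref{final}.

\section{Lower Bound: Deficient Vertices}\label{deficient}

An edge is \emph{low} if it contains no hub. For a low vertex $v$, let $l(v)$ be the number of low edges at $v$, and put
\[
m(v)=\sum_{x\in H(v)}d(xv),\qquad \ch(v)=3m(v)+2l(v).
\]
Then $\sum_v\ch(v)\le6|E(G)|$. We call $v$ \emph{$x$-only} if $H(v)=\{x\}$, and \emph{shared} if $|H(v)|\ge2$.

Let $x$ be a hub. The \emph{members} of $(x,u)$ are the vertices of $N(xu)$. A low vertex $t$ with $N(xt)=\{u\}$ is an \emph{$x$-leaf} with \emph{parent} $u$. Suppose $u$ is low and $e$ is an edge at $t$ avoiding $x$. Then $e$ is \emph{central} if $u\in e$, \emph{lateral} if $u\notin e$ and $e$ contains another member, and \emph{foreign} otherwise. We use the following facts, often without comment.
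\begin{itemize}
\item[(O1)] An $x,u$-link consists of edges $xab$, $ubc$ with $N(xu)\subseteq\{a,b,c\}$. Every $x$-leaf with parent $u$ lies in $ubc$. This follows from (F).
\item[(O2)] If $u\in N(x)$ and $xu$ is bad, then $u$ is shared, by (G2). So an $x$-only leaf has a central or lateral edge. Its parent $u$ has $d(xu)\ge2$, by (G1).
\item[(O3)] If $tbc$ is lateral, then $N(xb)\subseteq\{u,c\}$ and $N(xc)\subseteq\{u,b\}$. If $tpq$ is foreign, then $N(xp)\subseteq\{q\}$ and $N(xq)\subseteq\{p\}$. This follows from (L1).
\end{itemize}
By (O2) and (G3), a vertex with charge below $9$ has one of five types, and none of its edges contains two hubs:
\[
\begin{array}{c|l|c|c}
\text{type}&\text{hub edges}&l&\ch\\\hline
\alpha&\text{an $x$-only leaf}&1&5\\
\beta&\text{an $x$-only leaf}&2&7\\
\gamma&\text{two hubs, a leaf for both}&0&6\\
\delta&\text{two hubs, a leaf for both}&1&8\\
\eta&\text{$x$-only, with }d(xv)=2&1&8
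\end{array}
\]

\subsection{Vertices of degree $2$}

A vertex of type $\alpha$ or $\gamma$ is \emph{pendant at $u$} if both its edges contain the low vertex $u$. It is a \emph{page of $(x,u)$} if its edges are $xut$ and a lateral edge $tbc$. A member $b\ne t$ in this lateral edge is a \emph{partner} of $t$.

Every $\alpha$ is pendant or a page, by (O2). The same holds for a $\gamma$ with edges $xta,ytb$. Indeed, suppose $a\ne b$. Then $d(xy)=0$ by (G3). If $xt$ is good, (O1) shows that $xab$ is an edge. If $xt$ is bad, then $a\in N(y)$ by (G2), since $xa$ is bad by (O1). Then $yab$ is an edge by (L1). This also shows that partners are low.

\begin{lemma}\label{pend}
Let $t$ be pendant, with edges $xut$ and $cut$, where $x$ is a hub.
\begin{enumerate}[label=(\alph*)]
\item For every $z\notin\{x,c,t,u\}$ there is a $u,z$-link avoiding $t$.
\item Every $x$-leaf in $N(xu)\setminus\{t,c\}$ lies in a lateral edge. If $c\in N(xu)$, there is an edge $ucr$ with $r\notin\{x,t\}$.
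\item If $d(xu)\ge2$, then $d(xu)\ge3$ and $xu$ is bad. This occurs for at least one hub of $t$.
\item No other vertex is pendant at $u$.
\item If $t$ is an $\alpha$ and $c\in N(x)$, then $c\in N(xu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is (S) for $tuz$. If $z\in N(xu)$, then by (L3) the $u$-edge of this link is $xur$ with $r\notin\{t,z\}$, and the $z$-edge contains exactly one of $x,r$. If $z$ is a leaf, that edge is lateral.

If $c\in N(xu)$, then (S) for $xtc$ gives an $x,c$-link avoiding $t$, with $x$-edge $xua$ for some $a\notin\{t,c\}$. Its $c$-edge cannot contain $a$, or it would form a triangle with $xua$ and $cut$. So it is $ucr$ with $r\notin\{x,t,a\}$. This proves (b), and also that $d(xu)\ge2$ implies $d(xu)\ge3$.

If in that case $xu$ were good, (O1) would give $N(xu)=\{t,c,a\}$ and an edge $xca$. Then $ucr,xut,xca$ would form a triangle. As $tu$ is bad, (G1) completes (c).

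By (a), a second pendant vertex must be $c$. Then $c\notin N(xu)$ by (b), and (S) fails for $xuc$ by (O1). Part (e) follows from (c) and (L1).
\end{proof}

\begin{lemma}\label{page}
Let $t$ be a page of $(x,u)$ with lateral edge $tbc$ and partner $b$.
\begin{enumerate}[label=(\alph*)]
\item The pair $xu$ is bad. There are a member $q\notin\{t,b\}$ and an edge avoiding $u,t$ that contains $b$ and exactly one of $x,q$. In particular, $d(xu)\ge3$.
\item If $b$ is an $x$-leaf, it lies in at least three edges avoiding $x$. Otherwise $t$ is an $\alpha$, $N(xb)=\{u,c\}$, and $b$ lies in a second edge avoiding $x$. This edge contains $c$, and contains $u$ or a member other than $b$ and $t$.
\item The lateral edge of another page $t'$ of $(x,u)$ is disjoint from $tbc$ or equals $t'bc$. In the latter case $xbc$ or $ubc$ is an edge.
\item If $b$ and $c$ are both leaves in $N(xu)$, then one of them lies in a lateral edge avoiding the other, and $ubc$ is not an edge.
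\item If $c$ is a hub $y$, then $yb$ is bad and $d(yb)\ne2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use (O1), and apply (S) and (L3) to $utb$.

(b) Suppose $b$ is not a leaf. Then $N(xb)=\{u,c\}$, and $c$ is low by (G3). Applying (S) and (L3) to $xtb$ gives the second edge, which contains $c$ by (L2).

Now let $b$ be a leaf whose only edges avoiding $x$ are $tbc$ and the lateral edge $f$ from (a). If $f=bcz$, then (S) for $tbz$ requires an edge that contains $z$ and exactly one of $x,u$, and avoids $t,b$. By (L2) for $f$ it contains $c$, contradicting (L2) for $tbc$.

Otherwise $f=bqr$ avoids $c$, and we apply (S) to $tqr$. A $q,r$-link would contain $b$, which is impossible. So, by symmetry between $q$ and $r$, there is a $t,q$-link avoiding $r$. If its $t$-edge is $xut$, its $q$-edge contains $b$ by (L2), and there is no such edge. If its $t$-edge is $tbc$, its $q$-edge contains $c$ and forms a triangle with $tbc$ and $f$.

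(c) The two lateral edges differ by (b). Let $k$ be a common vertex. By (S) for $tt'k$, some edge avoiding $t,t'$ contains $k$ and exactly one of $x,u$. By (L2), its third vertex lies in both lateral edges.

(d) A $b,c$-link would have to contain $t$, so there is none. By (S) and (L3) for $xbc$, one of $b,c$ lies in a central or lateral edge avoiding $t$ and the other. By (L2) this edge is lateral, and then (L2) excludes $ubc$.

(e) The pair $yb$ is bad by (O1). Suppose $N(yb)=\{t,w\}$. Then $w\ne x$ by (G3), and $w\ne u$ by (a) applied to $(y,b)$. By (L3) there is a $t,w$-link avoiding $b$. Its $w$-edge contains exactly one of $x,u$, and avoids $y$ by (L2). So it forms a triangle with $xub$ and $ybw$.
\end{proof}

\subsection{Vertices of degree $3$}

\begin{lemma}\label{eta}
An $x$-only vertex $v$ of type $\eta$ has a \emph{sponsor} $u\in N(xv)$ with $d(xu)\ge3$ and the following property. The low edge of $v$ contains either $u$ or a member $b\neq v$ of $(x,u)$. In the latter case, $b$ lies in an edge avoiding $x,v$ that contains $u$ or a third member.
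\end{lemma}

\begin{proof}
Take an $x,v$-link $xab,vbc$. If $N(xv)=\{b,c\}$, then no $b,c$-link avoids $x$, so $xbc$ is an edge by (L3); take $u=b$. If $N(xv)=\{a,b\}$, then (S) for $vab$ gives a $b,a$-link avoiding $v$, so $d(xb)\ge3$ by (L3); take $u=b$. If $N(xv)=\{a,c\}$, apply (S) and (L3) to $xvb$ and take $u=a$.
\end{proof}

\begin{lemma}\label{two}
Let $u$ be low with $N(xu)=\{t,v\}$, where $t$ is an $x$-leaf with no foreign edge. Then there are three distinct edges $utv$, $utc$, $uvc'$ avoiding $x$.
\end{lemma}

\begin{proof}
No $t,v$-link avoids $u$, so $utv$ is an edge by (L3). Also by (L3), some $t,v$-link avoids $x$, and its $t$-edge is some $utc$. Its $v$-edge contains $u$, since otherwise it forms a triangle with $utc$ and $xuv$.
\end{proof}

\begin{lemma}\label{three}
Let $u$ be low and $xu$ good, with link $xab,ubc$ and $N(xu)=\{a,b,c\}$. Only $c$ can be an $x$-leaf, and $c$ is not an $\alpha$ or a $\gamma$. If $ubc$ is the only edge at $u$ avoiding $x$, then neither $a$ nor $b$ is an $\eta$.
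\end{lemma}

\begin{proof}
If $c$ had degree $2$ it would be pendant, contrary to Lemma~\ref{pend}(c). By (L1), $N(xb)\subseteq\{u,a,c\}$.

If $a$ is an $\eta$, then (L3) gives a $u,b$-link avoiding $a$. Its $u$-edge is $xuc$, so its $b$-edge contains $c$ and forms a triangle with $xuc$ and $xab$. If $b$ is an $\eta$, then (S) and (L3) for $xbc$ give an edge containing $c,a$ and avoiding $x,u,b$. It forms a triangle with $xab$ and $ubc$.
\end{proof}

\begin{lemma}\label{beta}
Let $t$ be an $x$-only $\beta$ with parent $u$.
\begin{enumerate}[label=(\alph*)]
\item No other $\beta$ in $N(xu)$ lies in both low edges of $t$.
\item If $t$ has a foreign edge, then its low edges are $tqr$ and $trp$, where $r,p\notin N(x)$ and $q\in N(xu)$ is an $x$-leaf. The vertex $q$ lies in at least three edges avoiding $x$, and $r$ is not a $\beta$.
\item In (b), suppose that $d(xu)=2$, $q$ is $x$-only and $r$ is $y$-only. Then $r$ is a $y$-leaf whose parent $v$ has $d(yv)\ge3$ and $yv$ bad.
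\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t'$ were such a vertex, (S) would fail for $xtt'$.

(b) Let $trp$ be foreign. By (O3) and (G1) with $v=t$, the pair $rp$ is good. Its link contains $t$, so we may write it as $tqr,qpw$ with $w\notin\{t,r\}$. Here $q\ne u$, as otherwise $qpw,xut,trp$ form a triangle. By (O2) and (O3), $q$ is a leaf in $N(xu)$ and $r,p\notin N(x)$. The same triangle shows $w\ne u$. We claim that
\begin{equation}\label{star}
\text{no edge contains exactly one of $x,u$ together with one of $p,r,w$.}
\end{equation}
For such an edge at $p$, the edges $xut,trp$ force its third vertex to be $r$, whereas $xuq,qpw$ force it to be $q$ or $w$. At $r$, the third vertex would have to be $p$. At $w$, it would have to be $p$ or $q$, and $q$ is excluded by (L2) for $tqr$. This proves~\eqref{star}.

By (L2) and~\eqref{star}, (S) for $tqp$ must give a $q,p$-link avoiding $t$. Its $q$-edge is a third edge at $q$ avoiding $x$. Also $tr$ is bad, and (S) for $trw$ gives an $r,w$-link avoiding $t$.

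Suppose $r$ is a $\beta$ with hub edge $yvr$. This is the $r$-edge of the last link, so $w\notin\{y,v\}$. Also $v\notin\{p,q\}$, since otherwise $yvr$ and $qpw$ form a triangle with $tqr$ or $trp$. By (G1) for $tr$ we have $p\in N(y)$, so $yvp$ is an edge by (L1). The $w$-edge contains exactly one of $y,v$. The edges $yvp,qpw$ force its third vertex to be $p$ or $q$. Then it forms a triangle with $yvr$ and one of $trp,tqr$.

(c) Now $w$ is low, and $w\notin N(x)$ by (L1). By (G1) for $tr$, both $p$ and $w$ lie in $N(y)$. Neither $yrp$ nor $yrw$ is an edge, in view of $tqr$ and $qpw$. By (L1) for $trp$ and $qpw$, the vertices $r,p,w$ are $y$-leaves with a common parent $v$. So $yv$ is bad by (O1).
\end{proof}

\section{Lower Bound: A Universal Hub}\label{univ}

In this section some hub $x$ is adjacent to every typical vertex. We call the edges avoiding $x$ \emph{black}, and ``leaf'' means $x$-leaf. Two low leaves that are each other's parents form an \emph{isolated pair}.

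\begin{lemma}
An isolated pair $p,q$ has $m(p)+m(q)\ge6$.
\end{lemma}

\begin{proof}
The pair $pq$ is bad, so both vertices are shared by (G1). We may assume $H(q)=\{x,y\}$. An edge $yqr$ with $r\ne p$ would have $N(xr)=\{y\}$ by (L1), contrary to (G3). So $ypq$ is the only edge containing $y$ and $q$. By (G1), some edge contains $y$ and $p$ but not $q$. The same argument then shows that $p$ has a third hub, so $m(p)\ge4$.
\end{proof}

We apply the following rules in order.
\begin{itemize}
\item[(U1)] An isolated pair $p,q$ shares its $3m(p)+3m(q)$ units equally, and gives $4$ to $t$ for each low edge $tpq$.
\item[(U2)] Let $t$ be a page of type $\alpha$ with lateral edge $tbc$, partner $b$ and $xbc\in E(G)$. If $c$ is also a partner, $t$ takes $\frac12$ from each of $b,c$. Otherwise it takes $\frac52$ from $b$.
\item[(U3)] An $\eta$ that is not the parent of a leaf takes $1$ from its sponsor.
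\item[(U4)] Every leaf with a low parent, outside the isolated pairs, keeps exactly $9$ and settles the difference with its parent.
\end{itemize}
Let $I(v)$ be $\ch(v)-3d(xv)$ plus what $v$ receives in (U1). Consider a foreign edge at a leaf $t$. By (O3) and (G3), either it contains an isolated pair or $t$ has three hubs. Hence
\begin{equation}\label{foreign}
\text{a leaf with a foreign edge and $j$ other low edges has }I\ge6+2j.
\end{equation}

All leaves end with at least $9$, since one whose parent is a hub has $m\ge3$ by (G3). Next let $d(xu)=2$.
\begin{itemize}
\item If $u$ has a leaf with charge below $9$, Lemma~\ref{two} applies. Then $\ch(u)\ge12$, and each leaf needs at most $2$. If $u$ has two leaves, then $xu$ is bad and $\ch(u)\ge13$.
\item If $u=b$ pays in (U2), then $\ch(b)-9\ge l(b)/2$ by Lemma~\ref{page}(b). This covers $\frac12$ per page. If $c$ is not a partner, it is a leaf of $b$. It has a foreign edge, since the edge at $b$ avoiding $c$ from Lemma~\ref{two} would violate (L2). By~\eqref{foreign}, $c$ gives $b$ at least $2$ per page. So in either case $b$ has no leaf with charge below $9$, and can pay.
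\item If $u$ is an $\eta$ with a leaf, that leaf has a foreign edge by Lemma~\ref{two}. By (O1) and~\eqref{foreign}, it gives $u$ at least $2$.
\end{itemize}
So $u$ ends with at least $9$. The same holds when $d(xu)=3$ and $xu$ is good. By Lemma~\ref{three}, such a vertex pays at most $4$, and at most $2$ if it has only one black edge.

It remains to treat $d(xu)\ge3$ with $xu$ bad. The \emph{value} $\val(v)$ of a member is $3$ minus the net amount that $u$ pays it. Write $S(A)$ for the total value of a set $A$, and put $S=S(N(xu))$. Then $u$ ends with $S+I(u)$.

\begin{lemma}
$S+I(u)\ge9$.
\end{lemma}

\begin{proof}
A leaf untouched by (U2) has value $I-3$. Any other member that is not a page has value $3$, except that an $\eta$ drawing on $u$ has value $2$. Let $W$ be the set of non-pendant members, so $|W|\ge2$.

A page taking $\frac52$ is \emph{short}. It has value $\frac32$, and its partner has value $3$. Group the other pages with their partners into \emph{blocks}, one for each pair $bc$. By Lemma~\ref{page} the blocks are disjoint, and they are of three kinds:
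\begin{itemize}
\item pages of type $\gamma$, of value $0$, with a partner of value at least $4$;
\item one $\alpha$ with two leaf partners, of total value at least $5$; here $W$ has a member outside the block;
\item pages of type $\alpha$, of value $0$, with two partners of value $3$.
\end{itemize}
Every other member of $W$ is a $\beta$, of value $1$, or has value at least $2$.

A $\beta$ has no foreign edge, by Lemma~\ref{beta}(b). Each of its lateral edges avoids all pages. Such an edge either consists of three members, or contains a member $b$ of value $3$ and a leaf of $b$. In the second case, no other lateral edge of this $\beta$ contains $b$, by (L2). So if $u$ has no low edge, then $S(W)\ge3$.

By (G2), $I(u)\in\{3,5,6\}$ or $I(u)\ge7$.

\textbf{Case 1:} There is a pendant $\alpha$, with low edge $cut$. By Lemma~\ref{pend}, $c\in W$. By (L2), $c$ has no lateral edge. So either $|W|\ge3$ or $W$ contains a non-leaf, and $S\ge-1+3=2$. This suffices unless $I(u)=5$. In that case the second black edge at $u$ is $yuc$ for a hub $y$, and $d(xy)=0$ by (G3). The $y,u$-link avoiding $t$ puts $c$ in a second edge with $y$. So $\val(c)\ge5$ and $S\ge4$.

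From now on $S\ge S(W)\ge2$. If $I(u)=6$, then $u$ has no low edge and $S\ge3$. So let $I(u)\in\{3,5\}$, and let $yuv$ be the unique black edge at $u$ containing a hub. By (L1) and (G3), $v$ is a leaf in $N(xu)$.

\textbf{Case 2:} $I(u)=5$. We need $S\ge4$, so assume there are no blocks or short pages. If $v$ is not pendant, then $\val(v)\ge2$ and we are done. Otherwise $S(W)<4$ forces $W$ to contain a $\beta$. As $u$ has just one low edge, this $\beta$ has a lateral edge, so $W$ consists of three $\beta$'s. They have only one lateral edge, so each has a central edge. One edge at $u$ cannot contain all three.

\textbf{Case 3:} $I(u)=3$ and $v$ is not pendant. Each further black edge at $v$ contains $y$ or is foreign, by (L2). So $\val(v)\ge3$, and $\val(v)\ge6$ if $v$ is in a block. If it is not in a block, then $S(W\setminus\{v\})\ge3$ as above.

\textbf{Case 4:} $I(u)=3$ and $v$ is pendant. No member of $W$ has a central edge. Suppose $S(W)<6$. Then no block contains an $\alpha$.

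Suppose $W$ contains a $\beta$. If one of its edges contained a non-member, its two edges would give total value at least $1+3+2$. So all low edges at $\beta$'s lie in $W$. Then $|W|\ge4$ and no member has value $3$ or more, so there are no pages. Hence $W$ consists of four or five $\beta$'s, or of three $\beta$'s and one other member. The first option fails because $3$ divides neither $8$ nor $10$. In the second, counting incidences puts the fourth member in three low edges, so its value is at least $3$.

Thus $W$ has no $\beta$. A $\gamma$ is the only page in its block, by Lemma~\ref{page}(c), and Lemma~\ref{page}(a) then gives $S(W)\ge4+2$. A short page gives $S(W)\ge\frac32+3+\frac32$, by Lemma~\ref{page}(b). So there are no pages, and $W=\{z,z'\}$ with $\val(z)<3$. By Lemma~\ref{eta}, no $\eta$ draws on $u$. So $z$ is a leaf with exactly two black edges, both lateral and containing $z'$. Now (S) and (L3) for $uzz'$ give an edge $xz'c$ with $c\notin\{u,z\}$. By (L2), both black edges at $z$ equal $zz'c$, a contradiction.
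\end{proof}

\section{Lower Bound: No Universal Hub}\label{nonuniv}

Now every hub misses some typical vertex. Applying (G1) to such a vertex gives the following.
\begin{itemize}
\item[(G4)] Two $x$-only vertices form a good pair. If $N(yp)=\{q\}$, $N(yq)=\{p\}$, $H(p)=\{x,y\}$ and $x\in H(q)$, then $q$ has at least three hubs.
\end{itemize}
In particular, $(x,u)$ has at most one page of type $\alpha$. Indeed, the link between two such pages could only consist of their lateral edges, contrary to Lemma~\ref{page}(c).

A \emph{role} of a low vertex $v$ is a pair $(x,v)$ with $x\in H(v)$. It initially holds $3d(xv)$ of the charge of $v$, and each low edge at $v$ holds $2$. A role $(x,u)$ is a \emph{fan} if $d(xu)\ge3$ and $xu$ is bad. The fans, and the roles $(x,t)$ of the $x$-leaves that are members of fans $(x,u)$, are \emph{active}. All other roles are \emph{passive}.

Every $\alpha$ and $\gamma$ has an active role, by Lemmas~\ref{pend} and~\ref{page}. A $\beta$ or $\delta$ with no active role is \emph{stranded}.

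\subsection{Passive roles}

Let $t$ be a $\delta$ with edges $xta$, $ytb$, $e$ and $d(xa),d(yb)\le2$. Call $t$ \emph{easy} if $a\in e$, $a$ is shared and $d(xa)=2$, or if the same holds for $b$ and $y$. Call it \emph{hard} otherwise.

\begin{lemma}\label{delta}
If $t$ is hard, then $e$ is lateral for one of its hubs, say $x$. Then $xa$ is bad, and the other member of $(x,a)$ is not a hard $\delta$.
\end{lemma}

\begin{proof}
Suppose $e=tpq$ avoids $a$ and $b$. Then $pq$ is bad by (F), so (G1) and (O3) show that $e$ is lateral for a hub of $t$.

Now let $e=tac$. If $a=b$, then $d(xa)=d(ya)=1$, contradicting (G1) for the bad pair $ta$. So $a\ne b$, and $d(xy)=0$ by (G3). If $b\in N(x)$, then $N(xa)=\{t,b\}$ by (L1), and $c=b$ by (L2). But then no $t,b$-link avoids $x$, contrary to (L3). So $b\notin N(x)$, and by (G2) one of $yt,yb$ is good.

If $c=b$, then $a\notin N(y)$ by symmetry. Then $yb$ is bad, so $b$ is shared and $d(yb)=1$. This makes $yt$ bad as well, a contradiction. So $c\ne b$. Then $yb$ is bad and $yt$ is good, so $yab$ or $ycb$ is an edge. The first is impossible by (L3), since no $t,a$-link avoids $y$. So $e$ is lateral for $y$.

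Next let $e=tpq$ be lateral for $x$, with $N(xa)=\{t,p\}$. Then $b\ne a$ by (L2), and $xa$ is bad by (O1). Suppose $p$ is a hard $\delta$ with second hub edge $y'pb'$. By (L3) and (F), $ytb$ and $y'pb'$ form a link containing $q$, say $b'=q$. Note that $b\notin N(x)$, by (L1) and (G3).

If $b=q$, then $y\ne y'$, so $b$ is shared and $d(yb)=1$. Both $yt$ and $yb$ are then bad, contradicting (G2). Otherwise $y=y'$ and $yb$ is bad, so $yt$ is good. Then $yab$ or $yqb$ is an edge, and (L1) for $xap$ excludes the first. By (L3), some $t,q$-link avoids $y$. Its $t$-edge is $xta$, so its $q$-edge contains $p$ and one of $x,a$. There is no such edge.
\end{proof}

Call $u$ \emph{$y$-tight} if $H(u)=\{x,y\}$, $l(u)=0$, $d(xu)\ge2$ and $u$ is a $y$-leaf. Its parent $v$ is low, and $d(xy)=0$, by (G2) and (G3).

\begin{lemma}\label{tight}
If $u$ is $y$-tight and $(y,u)$ is passive, then either $v\in N(xu)$, or $v\notin N(x)$, $yv$ is bad and $N(yv)=\{u,q\}$ for some $q\in N(xu)$.
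\end{lemma}

\begin{proof}
If $v\in N(x)$, then $v\in N(xu)$ by (L1). Otherwise $yv$ is bad by (O1), so $d(yv)\le2$, and $yu$ is good by (G2). The $y,u$-link must be $yvq,xuq$.
\end{proof}

\subsection{Discharging rules}

Each payment comes out of a specified role or low edge of the payer.
\begin{itemize}
\item[(D1)] An $x$-only $\eta$ takes $1$ from the role $(x,u)$ of its sponsor $u$.
\item[(D2)] An $\alpha$ takes $1$ through its low edge in two situations. If it is pendant, its parent pays. If it is a page whose partners are not leaves, one partner pays.
\item[(D3)] A stranded vertex with a parent $u$ such that $d(xu)=3$ takes $1$ from one such role $(x,u)$. A $\beta$ also takes $1$ from $u$ through a central edge.
\item[(D4)] Any other stranded $\beta$ with no foreign edge takes $1$ from its parent through each of its two low edges, which are central by Lemma~\ref{two}. An easy $\delta$ takes $1$ through its low edge from a parent that makes it easy.
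\item[(D5)] A hard $\delta$ takes $1$ from the role $(x,a)$ of Lemma~\ref{delta}. A remaining stranded $\beta$ takes $\frac32$ from the role $(x,u)$ of its parent. In the notation of Lemma~\ref{beta}, it also takes $\frac12$ through $tqr$, from $q$ if $q$ is shared and from $r$ otherwise.
\item[(D6)] In the second outcome of Lemma~\ref{tight}, $u$ takes $\frac32$ from $(y,v)$, unless $q$ is also $y$-tight.
\end{itemize}
Call the payments out of roles in (D5) and (D6) \emph{side payments}. A role $(x,u)$ making one has $d(xu)=2$ and $xu$ bad, and its two members lie in a common lateral edge $e$.

A role makes at most one side payment. This follows from Lemmas~\ref{beta}(b) and~\ref{delta}, the exception in (D6), and the fact that tight vertices have no low edge.

Moreover, $u$ then pays nothing under (D2) or (D4) on account of $x$. Such a payment passes through a low edge containing $u$ and a member, and by (L2) this edge has two vertices in $e$. For (D2), the $\alpha$ would lie in $e$. For (D4), either the recipient would have a low lateral edge, or a tight vertex would have a low edge. None of these can happen.

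Consequently, a passive role $(x,u)$ with $d(xu)\ge2$ keeps at least $6$ if it makes no side payment, and at least $\frac92$ if it does.

Let $k(v)$ and $k'(v)$ count the active and passive roles of $v$. Let $J(v)$ be the sum of what is left in its low edges, what its passive roles keep beyond $3$ each, and what it receives from (D2) and (D6). A low edge loses at most $1$ for each of its other two vertices, so all these terms are non-negative. For shared $v$ we obtain the following.
\begin{itemize}
\item[(J)] If $v$ pays under (D3) or (D4), or pays a page under (D2), then $v$ has a passive role keeping at least $6$, so $J(v)\ge3$. Otherwise every low edge at $v$ keeps $2$, with two exceptions. The edge of the $\alpha$ pendant at $v$, if there is one, keeps $1$. An edge used in (D5) keeps $\frac32$; it contains no $\alpha$ and exactly one $\beta$, which is stranded.
\end{itemize}

\begin{lemma}\label{passive}
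Every vertex $u$ with $k(u)=0$ now has charge at least $9$.
\end{lemma}

\begin{proof}
Stranded vertices and $\eta$'s pay nothing and are brought up to $9$. Let $u$ be any other vertex.

Suppose $u$ is $x$-only. If it is a leaf, it pays nothing, by Lemma~\ref{beta}(c). If $d(xu)=3$, use Lemma~\ref{three} as in Section~\ref{univ}. If $d(xu)=2$, then $u$ pays at most $1$ under (D2), since a page that it pays belongs to its unique member of codegree at least $3$ with $x$. It has at most one leaf, by (O1). It pays that leaf at most $2$, and only when $l(u)\ge3$, by Lemma~\ref{two}. This is within its surplus $2l(u)-3$.

Suppose $u$ is shared. Three roles suffice, so let $H(u)=\{x,y\}$. If $u$ is a leaf for both, then $l(u)\ge2$, and it keeps at least $6+\frac32\cdot2$. Otherwise we are done by (J) and the bounds on roles, unless $u$ is $y$-tight, say, and $(x,u)$ makes a side payment.

In that case let $e$ be the lateral edge containing both members, and use Lemma~\ref{tight}. If $v\in N(xu)$, then $y\in e$ by (L2). The side payment would then be under (D6), which requires $u\notin N(y)$. If $q$ is $y$-tight, then $e=yvq$, although $y,v\notin N(x)$. So $u$ receives $\frac32$ under (D6).
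\end{proof}

For $k(v)\ge1$, put
\[
\rho(v)=\frac{9-3k'(v)-J(v)}{k(v)}.
\]
The vertex $v$ ends with at least $9$ if each of its active roles keeps at least $\rho(v)$. The last rule is as follows.
\begin{itemize}
\item[(D7)] Every active role of a leaf $t$ keeps exactly $\rho(t)$, and settles the difference with the fan of its parent.
\end{itemize}
In a fan $(x,u)$, a leaf $t$ has \emph{value} $\val(t)=6-\rho(t)$. An $\eta$ sponsored by $u$ has value $2$, and any other member has value $3$. The fan keeps the total value $S$ of its members, so we must show $S\ge\rho(u)$.

\subsection{Fans}

We need one more structural lemma.

\begin{lemma}\label{alpha}
Let $t$ be a pendant $\alpha$ with edges $xut,cut$. Suppose that $H(u)=\{x,y\}$, $l(u)=1$ and $N(yu)=\{v\}$. Then $v\in N(xu)$. If $v\ne c$, then $(y,v)$ is a fan, and it has a leaf $q\in N(xu)$ lying in an edge other than $xuq$ and $yvq$.
\end{lemma}

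\begin{proof}
The only edges at $u$ avoiding $x$ are $cut$ and $yuv$, and $d(xy)=0$ by (G3). If $c\in N(x)$, then $v=c\in N(xu)$ by Lemma~\ref{pend}. So let $c\notin N(x)$. By (G1) for $tu$ we have $c\in N(y)$, so $c=v$ or $c\in N(yv)$ by (L1).

Suppose $v\notin N(xu)$, so that $v\notin N(x)$ by (L1). We check that (S) fails for $yvt$. A $y,v$-link avoiding $t$ cannot contain $u$, contrary to (F). No edge avoiding $t$ extends $xut$ to a link ending at exactly one of $y,v$. When $c\neq v$, the same holds for $cut$, by (L2) for the pair $yv$.

So $v$ is a leaf in $N(xu)$, and $v\ne c$. By Lemma~\ref{pend}(b) and (L2), it lies in a lateral edge $yvq$. By (L1), $q$ is a leaf for both $x$ and $y$. Since $(y,v)$ has members $u,c,q$, of which $u$ and $q$ are leaves, it is a fan.

No edge avoiding $t$ contains exactly one of $x,u$ together with $c$ or $q$. So (S) for $tcq$ gives a $c,q$-link avoiding $t$, whose $q$-edge is not $xuq$. Nor is it $yvq$, since the $c$-edge would then contain $u$ by (L2).
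\end{proof}

\begin{lemma}\label{fan}
Every fan $(x,u)$ has $S\ge\rho(u)$.
\end{lemma}

\begin{proof}
Define the \emph{excess} of a member $v$ as $\ex(v)=\val(v)-\frac32$, and put $\ex(u)=\frac92-\rho(u)$. Let $W$ be the set of members other than a pendant $\alpha$, which has value $0$.

An $x$-only leaf pays only under (D5), through foreign edges. So a page of type $\alpha$ has value $-1$, or $0$ if (D2) applies, and a $\beta$ has value $1$. Any other $x$-only leaf in $W$ has value at least $2$. Its value is at least $\frac52$ if two of its low edges are not foreign, and at least $3$ if three are not.

For a shared leaf, and for $u$, the definition of $\rho$ gives
\begin{equation}\label{exc}
\ex\ \ge\ \begin{cases}
J-\frac32&\text{with two hubs and }k=1,\\
J/2&\text{with two hubs and }k=2,\\
\frac32+\min(J,6)/3&\text{with three or more hubs},\\
\frac32+\min(J,6)/2&\text{with three or more hubs and }k'\ge1.
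\end{cases}
\end{equation}

\textbf{Step 1: shared vertices.} We move excess within the fan so that no shared vertex has negative excess. By (J) and~\eqref{exc}, negative excess requires two hubs $x,y$ and a passive leaf role for $y$. It also requires either no low edge, or a single low edge containing an $\alpha$ pendant at that vertex.

Suppose it occurs at a member $t$. Then $t$ is a $\gamma$ of excess $-\frac32$. By Lemmas~\ref{pend}(c) and~\ref{page}(a),(e), its $y$-parent $b$ has $d(yb)=1$, and is either $u$ or its partner. By (G4), $b$ has three hubs. Move $\frac32$ from $b$ to $t$. By Lemmas~\ref{pend}(d) and~\ref{page}(c), $b$ does this only once. It retains excess at least $\min(J(b),6)/2$.

Suppose it occurs at $u$, and let $v$ be its $y$-parent. By Lemmas~\ref{tight} and~\ref{alpha} and rule (D6), there are two possibilities.
\begin{itemize}
\item $u$ is $y$-tight, and some $y$-tight member $q$ has $yvq$ as its only edge avoiding $x$. Then $\val(q)=3$.
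\item $v$ is a leaf in $N(xu)$, and $v$ lies in the low edge of $u$ if there is one. If $d(yv)=1$, then $v$ has three hubs by (G4). Otherwise $(y,v)$ is passive and makes no side payment. Indeed, its lateral edge would contain $x$ and $u$, whereas (D6) requires $v\notin N(x)$. Either way $\val(v)\ge3$.
\end{itemize}
Move $\frac32$ from this \emph{special} member, $q$ or $v$, to $u$. By (L2), it lies in no low lateral edge, and it has not already given to a $\gamma$.

From now on, values and $\rho(u)$ include these moves. Every shared vertex has $\ex\ge0$. Apart from the special member, shared leaves and $u$ satisfy
\begin{equation}\label{support}
\ex\ge\tfrac12\ \text{ if $J\ge2$, or if $J\ge1$ and $k\ge2$;}\qquad \ex\ge\tfrac32\ \text{ if }J\ge3.
\end{equation}

Call a low edge \emph{helpful} if it contains a $\beta$ of $W$, contains $u$ or a member that is not a $\beta$, and does not contain a pendant $\alpha$ of this fan. By (J), \eqref{support} and the values above, $u$ or a non-$\beta$ member has excess at least $\frac12$ if it is in one helpful edge. It has at least $1$ if it is in two, and for $u$ this bound is $\frac32$. By Lemma~\ref{pend}(b), a $\beta$ that has a central edge has a helpful central edge.

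\textbf{Step 2: $|W|\ge3$ and no page is an $\alpha$.} Let $s$ be the number of $\beta$'s in $W$. All other members of $W$ have value at least $\frac32$. We are done if $|W|\ge5$, or if $|W|=4$ and $s\le3$.

Suppose $|W|=3$ and $s\le2$. It suffices to find $s$ helpful edges. Let $z$ be a $\beta$. If $z$ has a foreign edge, its lateral edge is helpful and contains no other $\beta$, by Lemma~\ref{beta}(b). Otherwise, by Lemma~\ref{beta}(a), $z$ has a central or lateral edge containing no other $\beta$ of $W$. This edge is helpful unless it contains the pendant $\alpha$. That exception applies to at most one $z$, and for it we use its second central edge.

It remains to treat $s=|W|\in\{3,4\}$. Then no $\beta$ has a foreign edge, by Lemma~\ref{beta}(b).

Let $W=\{z_1,z_2,z_3\}$. We need two helpful central edges, and these exist if each $z_i$ has a central edge. Otherwise, by Lemma~\ref{beta}(a), we may assume $z_3$ has lateral edges $z_3z_1r$ and $z_3z_2r'$ with $r,r'\notin W$. There is no edge $uz_1z_2$, by (L2). There is no lateral edge containing $z_1,z_2$, as (S) would fail for $z_1z_2z_3$. So $z_1$ and $z_2$ have distinct central edges, both helpful.

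Let $|W|=4$. We need one central edge at a $\beta$, so suppose there is none. Take a lateral edge $zz'r$ with $z,z'\in W$, and let $f,f'$ be the other low edges at $z,z'$. By (G4), $f$ and $f'$ form a link. Let $p$ be its center. If $p\ne r$, then (S) for $zz'p$ requires an edge avoiding $z,z'$ that contains $p$ and exactly one of $x,u$. By (L2), its third vertex would lie in both $f$ and $f'$, which is impossible. So $p=r$, $f=zrw$ and $f'=z'rw'$, where $W=\{z,z',w,w'\}$. The second low edge at $w$ contains $w'$, and it contains $r$ to avoid a triangle. Now (S) fails for $zz'w$.

\textbf{Step 3: $|W|\ge3$ and a page $t$ is an $\alpha$.} Let its lateral edge be $tbc$, with partner $b$. All other members of $W$ have value at least $1$. The partners of $t$ gave nothing in Step~1, by Lemma~\ref{page}(c).

\textbf{Case 1:} $b$ is not a leaf. Then $\val(t)=0$ and $\val(b)=3$. We are done if $W$ has another member that is not a $\beta$. So let $q\in W$ be a $\beta$; then $c$ is not a member. By (G4) there is a $t,q$-link. If its $t$-edge is $xut$, its $q$-edge is central. If its $t$-edge is $tbc$, its $q$-edge contains exactly one of $b,c$, and is again central by (L1). So $\rho(u)\le4\le S$.

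\textbf{Case 2:} $b$ and $c$ are leaves in $N(xu)$. Each has value at least $\frac52$. For an $x$-only vertex this follows from Lemma~\ref{page}(a). A shared one has $J\ge2$ by (J), which suffices if $k\ge2$. If $k=1$, Lemma~\ref{page}(b) gives three hubs or $J\ge3$. Lemma~\ref{page}(d) provides a fourth member of $W$, so $S\ge5$.

In the remaining cases $b$ is a leaf, $c\notin N(x)$ by (O3), and Lemma~\ref{page}(a) gives a lateral edge $bqr$ with $q\in W\setminus\{t,b\}$.

\textbf{Case 3:} $ubc$ is an edge. Then $r=c$ by (L2). Suppose $q$ is $x$-only, and take a $t,q$-link. Its $t$-edge is not $xut$, by (L2) for $bqc$ and $tbc$. So its $q$-edge contains exactly one of $b,c$. It avoids $x,u$ by (L2), and forms a triangle with $ubc$ and $xuq$. Hence $q$ is shared or a hub.

The vertex $c$ lies in three edges with $b$, so none of these edges is an exception in (J). Therefore $\val(b)\ge3$, $\val(q)\ge2$ and $\rho(u)\le4$, which suffices.

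\textbf{Case 4:} $ubc$ is not an edge. By (L2), $tb$ and $tc$ are bad. By (G1), $b$ and $c$ have a common hub $y\ne x$.

We claim that no $v\notin\{t,b,c\}$ lies in both $N(yb)$ and $N(yc)$. Such a $v$ differs from $x$, and from $u$ by (L2). Consider (S) for $yvt$. By (L2) for the pair $yv$, an edge containing exactly one of $y,v$ does not meet $tbc$ in a single vertex. This excludes links with $t$-edge $tbc$. It also excludes $y,v$-links avoiding $t$, since these must contain $b$ and $c$. In a link with $t$-edge $xut$, the other edge must contain $b$, or it forms a triangle with $xub$ and $yvb$. It then violates (L2). This proves the claim.

By (L1), $ybc$ is an edge, and one of $b,c$ is a $y$-leaf whose parent is the other. No edge contains $y$ and exactly one of $x,u$: the edges $xub,ybc$ would force its third vertex to be $b$ or $c$, contrary to (L2). So (S) for $ytb$ and $ytc$ gives a $y,b$-link and a $y,c$-link avoiding $t$. Hence $(y,b)$ is passive. The link to the parent contains the leaf, which gives an edge $bcz$ with $z\in N(y)$ and $z\neq t$.

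Neither $tbc$ nor $bcz$ is an exception in (J) for $b$. For $bcz$, this is because all three vertices lie in $N(y)$ and $(y,b)$ is passive. In any event $b$ keeps at least $1$ in $tbc$. Thus $J(b)\ge4$, or $z$ is a hub and $J(b)\ge2$. By~\eqref{exc}, $\val(b)\ge4$, so $S\ge\frac92$ unless $q$ is a $\beta$. If it is, then $bqr$ is a further low edge in which $b$ keeps at least $1$. Then $\val(b)\ge\frac92$, and again $S\ge\frac92$.

\textbf{Step 4: $|W|=2$.} Then there is a pendant $\alpha$, say $t$, with low edge $cut$, and $J(u)\ge1$.

Suppose $c\in W$. The other member of $W$ is not a leaf, by Lemma~\ref{pend}(b) and (L2), so its value is at least $2$. If $c$ is a $\beta$, then $J(u)\ge3$ and $S\ge3\ge\rho(u)$. If $c$ is special, then $S\ge\frac72=\rho(u)$. Otherwise $\val(c)\ge2$ and $S\ge4\ge\rho(u)$.

So let $c\notin N(x)$. Every leaf in $W$ has a lateral edge. If $W$ consists of two $\beta$'s, Lemma~\ref{beta} shows that they have distinct central edges. Then $J(u)\ge5$ and $S=2\ge\rho(u)$.

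Otherwise $S\ge3$. Indeed, a $\beta$ has a helpful lateral edge, and a page of type $\alpha$ has a non-leaf partner by Lemma~\ref{page}(a). So we are done if $u$ has three hubs or $J(u)\ge3$.

Let $H(u)=\{x,y\}$. The pair $yu$ is good by Lemma~\ref{pend}(a), so $d(yu)\ge2$ gives $J(u)\ge3$. Hence let $N(yu)=\{v\}$. As in Lemma~\ref{alpha}, $c=v$ or $c\in N(yv)$.

If $l(u)\ge2$, then $J(u)\ge3$ unless $l(u)=2$ and $u$ pays $\frac12$ to some $t'$ under (D5). It cannot do so as $r$, since the two low edges of $t'$ contain no vertex pendant at $r$. If it pays as $q$, then $N(yv)=\{u,t'\}$. But $c=t'$ would put $t$ in two low edges, and $c=v$ would violate (L2).

So $l(u)=1$, and Lemma~\ref{alpha} gives $W=\{v,q\}$ and $k(u)=2$. Thus $\rho(u)=4$. The vertex $q$ has two active roles, and has a third hub or a low edge. In the latter case $J(q)\ge2$, since if $q$ has only two hubs it can pay only as $r$ in (D5), which takes two low edges. So $\val(q)\ge\frac52$ and $S\ge4$.
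\end{proof}

\section{Lower Bound: Final Proof}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Theorem~\ref{ub}. Suppose that, for some $\varepsilon>0$, there are arbitrarily large saturated hypergraphs with at most $(\frac32-\varepsilon)n$ edges. Apply Lemma~\ref{typical}. Use the rules of Section~\ref{univ} if some hub is adjacent to every typical vertex, and those of Section~\ref{nonuniv} otherwise.

Each rule, and the verification that a given vertex ends with at least $9$, uses the typicality only of low vertices within a bounded distance. The one exception is the witness in (G4), which is typical by choice. So there is an absolute constant $R$ with the following property. If we make only those transfers whose $R$-neighborhood is typical, then every low vertex at distance more than $2R$ from all atypical vertices ends with at least $9$.

The other low vertices are $o(n)$ in number and have total degree $o(n)$. Each gives away at most a constant times its degree. As there are $o(n)$ hubs, we conclude that
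\[
6|E(G)|\ge\sum_v\ch(v)\ge9n-o(n),
\]
a contradiction.
\end{proof}

\end{document}
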